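# The logarithmic exponent in the Schmidt and Kim–Skenderi discrepancy bounds is optimal in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved in 1960 that almost every lattice in $\mathbb R^n$, $n\ge3$, has relative discrepancy $O(M^{-1/2}(\log M)^{3/2+\varepsilon})$ along any given increasing family of sets of volume $M$. Kim and Skenderi extended this to $\ell$-tuples of lattice points when $2\ell\le n-1$. We remove that restriction, both for independent tuples and for primitive tuples. We then show that the exponent $3/2$ cannot be lowered, either in Schmidt's theorem or in that of Kim and Skenderi. Our upper and lower bounds differ by one factor of $\log\log M$.

## 1. Introduction

Fix $n\ge3$. Let $\mathbb P$ and $\mathbb E$ refer to the invariant probability measure on unimodular lattices $\Lambda\subset\mathbb R^n$. A *chain* is an increasing family $(E_M)_{M\ge0}$ of Borel sets with volume $|E_M|=M$. Put $N(M)=\#(E_M\cap\Lambda\setminus\{0\})$. Among the ordered $\ell$-tuples of nonzero points of $E_M\cap\Lambda$, let

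- $A_\ell(M)=N(M)^\ell$ count all tuples;
- $I_\ell(M)$ count the linearly independent tuples;
- $P_\ell(M)$ count the *primitive* tuples, that is, those which extend to a basis of $\Lambda$.

Throughout, $\psi:(0,\infty)\to(0,\infty)$ is nondecreasing, and
$$\Theta_\psi(M)=M^{-1/2}(\log M)\,\psi(\log M)^{1/2},\qquad c_\ell=\prod_{j=0}^{\ell-1}\zeta(n-j)^{-1}.$$

### Previous results

Suppose that $\int_1^\infty dt/\psi(t)<\infty$. Schmidt [S2] proved that, for every chain, $N(M)/M=1+O(\Theta_\psi(M))$ almost surely. He also treated primitive points.

Kim and Skenderi [KS, Theorem 1.4] proved the same bound for $A_\ell/M^\ell$ and $I_\ell/M^\ell$ when $2\ell\le n-1$. They indicated the analogue for $P_\ell$ in the same range, where Skenderi [Sk] had an asymptotic formula without an error term. Beyond this range the second moment they use is infinite, and they remark that the restriction appears unavoidable by their method [KS, Remark 1.6].

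In the other direction, the central limit theorem of Björklund and Gorodnik [BG] shows, for $n\ge9$, that $N(M)-M$ can have order $M^{1/2}$. I know of no earlier result showing that any positive power of $\log M$ is needed.

### New results

**Theorem A.** *Suppose that $\int_1^\infty dt/\psi(t)<\infty$. For every chain and almost every $\Lambda$, as $M\to\infty$,*
$$\begin{aligned}
A_\ell(M)&=M^\ell\,(1+O(\Theta_\psi(M))) &&(\ell\ge1),\\
I_\ell(M)&=M^\ell\,(1+O(\Theta_\psi(M))) &&(1\le \ell\le n),\\
P_\ell(M)&=c_\ell M^\ell\,(1+O(\Theta_\psi(M))) &&(1\le\ell\le n-1).
\end{aligned}$$
*Moreover, for $1\le\ell\le n$,*
$$A_\ell(M)-I_\ell(M)=O\big(M^{\ell-1}(\log M)^3\big).\tag{1.1}$$

The first line is an immediate consequence of Schmidt's theorem. The other two cover every $\ell$ for which there is a main term of order $M^\ell$.

Our main result is the following converse.

**Theorem B.** *Suppose that $\int_1^\infty dt/\psi(t)=\infty$. There is a chain such that, for almost every $\Lambda$ and every $\ell\ge1$,*
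$$\limsup_{M\to\infty}\ \frac{\log\log M}{\Theta_\psi(M)}\left|\frac{A_\ell(M)}{M^\ell}-1\right|=\infty .$$
*The same holds with $I_\ell$ in place of $A_\ell$ for $1\le\ell\le n$. Each $E_M$ is a finite union of boxes, and for large $M$*
$$(-\tfrac14M^{1/n},\tfrac14M^{1/n})^n\subset E_M\subset[-M^{1/n},M^{1/n}]^n .$$

Taking $\psi(t)=t\log^a(2+t)$ with $a>1$ and with $a=1$ gives an explicit form.

**Corollary.** *Fix $1\le \ell\le n$. Consider the assertion that, for every chain, almost surely*
$$I_\ell(M)/M^\ell-1=O\big(M^{-1/2}(\log M)^{3/2}(\log\log M)^{\beta}\big).$$
*It is true for $\beta>1/2$ and false for $\beta\le-1/2$. The same holds for $A_\ell$, for every $\ell\ge1$.*

The case $\ell=1$ shows that Schmidt's exponent $3/2$ is optimal. I do not know whether the factor $\log\log M$ in Theorem B can be removed. No lower bound is claimed for $P_\ell$.

### Method

Theorem A uses only first moments of sums over at most $n-1$ vectors, together with the dyadic chaining used in [S2] and [KS].

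The factor $\log M$ in $\Theta_\psi$ comes from the Rademacher–Menshov inequality. By Poisson summation, Theorem B reduces to showing that this inequality is nearly sharp for characters. Sharpness in $L^2$ norm is due to Karagulyan [K] for the trigonometric system, building on an example of Demeter [D], and to Lewko [L] for the Walsh system. On a set of fixed positive measure, however, the Walsh examples of Bochkarev and Lewko give only the square root of the logarithm; see [L, §4].

We need large values on a set of fixed positive measure. Since we count points in sets, we also need all nonzero coefficients to have the same size. Lemma 2 achieves both by using many distinct primes. Like Lewko's example, it uses lexicographically ordered slopes and fourth roots of unity.

**Notation.** We write $e(t)=e^{2\pi it}$ and $\hat g(\xi)=\int g(x)e(-x\cdot\xi)\,dx$. Implied constants may depend on $n$ and $\ell$. In almost sure estimates they may also depend on $\Lambda$, $\psi$ and the chain.

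## 2. Mean values and chaining

We use two standard facts about random lattices. First, passing to the dual lattice $\Lambda^*$ preserves $\mathbb P$. Second, for $1\le r\le n-1$ and Borel $F\ge0$ on $(\mathbb R^n)^r$,
$$\mathbb E\sum_{v\in\Lambda^r\text{ primitive}}F(v)=c_r\int F .$$
This is the mean value formula of Siegel and Rogers [Si, R]; see [S1, Satz 14].

Regard an independent tuple $v\in\Lambda^r$ as an $r\times n$ matrix. By the Hermite normal form, it factors uniquely as $v=Hw$, where $w$ is primitive and $H$ is a lower triangular integer matrix with $H_{ii}>0$ and $0\le H_{ij}<H_{ii}$ for $j<i$. Call $H$ the *type* of $v$. Its determinant $\operatorname{ind}(v)$ is the index of $\mathbb Zv$ in $\Lambda\cap\mathbb Rv$, where $\mathbb Zv$ and $\mathbb Rv$ denote spans.

For $r\le n-1$, a change of variables gives
$$\mathbb E\sum_{v\text{ of type }H}F(v)=c_r(\det H)^{-n}\int F.\tag{2.1}$$
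There are $\prod_i d_i^{\,i-1}$ types with diagonal $(d_1,\dots,d_r)$, so
$$\sum_H(\det H)^{-s}=\zeta(s)\zeta(s-1)\cdots\zeta(s-r+1)\qquad(s>r).\tag{2.2}$$
In particular,
$$\mathbb E\sum_{v\in\Lambda^r\text{ independent}}F(v)=\int F.\tag{2.3}$$

For a complex Borel function $u\in L^1\cap L^2(\mathbb R^n)$, put
$$D(u)=\sum_{x\in\Lambda\setminus\{0\}}u(x)-\int u .$$
A dependent pair of nonzero lattice vectors is uniquely of the form $(az,bz)$, with $z\in\Lambda\setminus\{0\}$ and coprime integers $a>0$, $b\ne0$. Hence (2.3) with $r=1,2$ and Cauchy–Schwarz give Rogers's bound
$$\mathbb E|D(u)|^2\le\sum_{a,b}\int|u(az)u(bz)|\,dz\le2\zeta(n/2)^2\|u\|_2^2.\tag{2.4}$$

**Lemma 1 (Rademacher–Menshov).** *Let $Z_1,\dots,Z_L$ be random vectors in a Hilbert space, and write $Z_J=\sum_{j\in J}Z_j$. Suppose that $\sum_J\mathbb E\|Z_J\|^2\le B$ for every family of disjoint intervals $J$. Then*
$$\mathbb E\max_{b\le L}\|Z_1+\dots+Z_b\|^2\le(1+\log_2L)^2B .$$

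*Proof.* An initial interval is a disjoint union of at most $1+\log_2L$ dyadic intervals. So the maximum is at most $(1+\log_2L)\sum_J\|Z_J\|^2$, summed over all dyadic $J\subset\{1,\dots,L\}$. The intervals of each length contribute at most $B$ to the expectation of this sum. ∎

## 3. Proof of Theorem A

For integers $T\ge2$, put $\psi_T=\min\{\psi((T-1)\log2),\,T^2\}$. Then $\sum_T1/\psi_T<\infty$. By Markov's inequality and Borel–Cantelli, any nonnegative integrable random variables $X_T$ satisfy
$$X_T\le\psi_T\,\mathbb EX_T\quad\text{for all large }T,\text{ almost surely}.\tag{3.1}$$
Also,
$$2^{-T/2}\,T\,\psi_T^{1/2}\ll\Theta_\psi(M)\qquad(2^{T-1}<M\le2^T).\tag{3.2}$$
All our counts are monotone in $M$, so it suffices to treat integers $M$.

By (2.4) and Lemma 1, $\mathbb E\max_{M\le2^T}|N(M)-M|^2\ll T^22^T$. With (3.1) and (3.2), this gives Schmidt's theorem, and hence the assertion about $A_\ell$.

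### 3.1. Independent tuples

Let $2\le\ell\le n$ and $Y_\ell=A_\ell-I_\ell$. In a tuple of rank $r<\ell$, choose $r$ entries $v=(v_1,\dots,v_r)$ that span the largest $r$-dimensional volume. By Cramer's rule, every other entry lies in $\{\sum t_iv_i:|t_i|\le1\}$. This set contains at most $3^r\operatorname{ind}(v)$ lattice points. Each entry also has at most $N(M)$ possible values. Therefore, for $0\le\varepsilon\le1$,
$$Y_\ell(M)\ll N(M)^\varepsilon\sum_{r=1}^{\ell-1}\ \sum_{\substack{v\in(E_M\cap\Lambda)^r\\ \text{independent}}}\operatorname{ind}(v)^{\ell-r-\varepsilon}.$$
By (2.1) and (2.2), the double sum has expectation $\ll M^{\ell-1}\zeta(n-\ell+1+\varepsilon)$, provided that $n-\ell+\varepsilon>0$.

Take $M=2^T$ and $\varepsilon=1/T$. Then $N(M)^\varepsilon$ is almost surely bounded, and the double sum exceeds $T^3M^{\ell-1}$ with probability $O(T^{-2})$. Borel–Cantelli and the monotonicity of $Y_\ell$ give (1.1). The assertion about $I_\ell$ follows.

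Taking $\varepsilon=0$ instead recovers a bound from [KS, Proposition 2.2]:
$$\mathbb EY_\ell(M)\ll M^{\ell-1}\qquad(\ell\le n-1,\ M\ge1).\tag{3.3}$$

### 3.2. Primitive tuples

Put $P_0=c_0=1$ and $\rho_j(M)=P_j(M)/(c_jM^j)$. We shall prove that, almost surely,
$$\rho_1=1+O(\Theta_\psi),\qquad \rho_\ell=2\rho_{\ell-1}-\rho_{\ell-2}+O(\Theta_\psi)\quad(2\le\ell\le n-1).\tag{3.4}$$
Induction on $\ell$ then finishes the proof.

Fix $2\le\ell\le n-1$ and put $k=n-\ell+2\ge3$. Thus $c_{\ell-1}=c_{\ell-2}/\zeta(k)$ and $c_\ell=c_{\ell-1}/\zeta(k-1)$. Fix $T$, and put $V=2^T$ and $E=E_V$. Below, $v$ runs over the primitive $(\ell-2)$-tuples in $E$, and $d$ runs over squarefree positive integers. If $\ell=2$, then $v$ is the empty tuple.

**A first moment.** For Borel $S\subset E$, let
$$\mathcal W_v(S)=\{w\in S\cap\Lambda:(v,w)\text{ is primitive}\}.$$
Each such $w$ has primitive image in $\Lambda/\mathbb Zv\cong\mathbb Z^k$. Write $w\sim_dw'$ if the two images define the same line modulo every prime $p\mid d$. The number of possible classes is
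$$\pi_d=\prod_{p\mid d}\frac{p^k-1}{p-1}\ge d^2 .$$

Call $(v,w,w')$ a *triple* if $w,w'\in\mathcal W_v(E)$. The independent triples are exactly the $\ell$-tuples in $E$ whose type equals the identity matrix except for a last row $(a_1,\dots,a_{\ell-2},a,q)$ with $\gcd(a,q)=1$. There are $q^{\ell-2}\varphi(q)$ such types of index $q$. For such a triple, $w\sim_dw'$ holds if and only if $d\mid q$.

Comparing Euler factors gives
$$\sum_{q:\ d\mid q}\frac{\varphi(q)}{q^{k}}=\frac{\zeta(k-1)}{\zeta(k)\,\pi_d},\qquad \sum_d\frac{\mu(d)}{\pi_d}=\frac{\zeta(k)}{\zeta(k-1)}.\tag{3.5}$$
So (2.1) yields
$$\mathbb E\,\#\{\text{independent triples with }w,w'\in S,\ w\sim_dw'\}=\frac{c_{\ell-2}V^{\ell-2}|S|^2}{\zeta(k)^2\,\pi_d}.\tag{3.6}$$

**Two sums of squares.** Define
$$\Delta_0(S)=\sum_v\Big(\#\mathcal W_v(S)-\frac{|S|}{\zeta(k)}\Big)^2,\qquad
\Delta_d(S)=\sum_v\sum_{C}\Big(\#(\mathcal W_v(S)\cap C)-\frac{\#\mathcal W_v(S)}{\pi_d}\Big)^2,$$
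where $C$ runs over the $\pi_d$ classes. The inner sum in $\Delta_d(S)$ equals
$$\#\{(w,w')\in\mathcal W_v(S)^2:w\sim_dw'\}-(\#\mathcal W_v(S))^2/\pi_d.\tag{3.7}$$

By (3.6), applied with $d$ and with $1$, the independent triples contribute zero to $\mathbb E\Delta_d(S)$. In $\mathbb E\Delta_0(S)$, the independent triples, the cross term and the constant term contribute $c_{\ell-2}V^{\ell-2}|S|^2\zeta(k)^{-2}$ times $1$, $-2$ and $1$ respectively. Thus both expectations are at most the expected number of dependent triples with $w,w'\in S$. Over disjoint sets $S$, these bounds add up to at most $\mathbb EY_\ell(V)\ll V^{\ell-1}$, by (3.3).

Each of $\Delta_0(S)$ and $\Delta_d(S)$ is the squared norm of a vector that is additive in $S$. Let $\Delta_0^*$ and $\Delta_d^*$ be their maxima over $S=E_M$, for integers $M\le V$. Using Lemma 1 for the maxima, we get, uniformly in $d$,
$$\mathbb E\Delta_d(E)\ll V^{\ell-1},\qquad \mathbb E\Delta_0^*+\mathbb E\Delta_d^*\ll T^2V^{\ell-1}.\tag{3.8}$$
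When $\ell=2$, we have $\Delta_0(E_M)=(P_1(M)-c_1M)^2$. So (3.8), (3.1) and (3.2) give the first assertion of (3.4).

**The sieve.** For $M\le V$, let $\Sigma(M)$ count the triples with all entries in $E_M$. Let $G_d(M)$ count those among them that are independent and have index divisible by $d$. Then $P_\ell(M)=\sum_d\mu(d)G_d(M)$. Since (3.7) is nonnegative for each $v$,
$$|G_d(M)-\Sigma(M)/\pi_d|\le\Delta_d(E_M)+Y_\ell(V).\tag{3.9}$$

Put $z=V^{1/2}$ and $y=z/(T\psi_T^{1/2})$. For large $T$ we have $1\le y\le z$. We treat three ranges of $d$.

- For $d\le y$, use (3.9).
- For $y<d\le z$, use $G_d(M)\le G_d(V)$, and then (3.9) at $M=V$.
- For $d>z$, use only $G_d(M)\le G_d(V)$.

By (3.5) and $\pi_d\ge d^2$, this gives
$$\Big|P_\ell(M)-\frac{\zeta(k)}{\zeta(k-1)}\Sigma(M)\Big|\ll\frac{\Sigma(V)}y+X_T,\tag{3.10}$$
where
$$X_T=\Delta_0^*+\sum_{d\le y}\Delta_d^*+\sum_{d\le z}\big(\Delta_d(E)+Y_\ell(V)\big)+\sum_{d>z}G_d(V).$$
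By (3.3), (3.6), (3.8) and $\psi_T\le T^2$,
$$\mathbb EX_T\ll(yT^2+z)V^{\ell-1}+V^\ell/z\ll V^{\ell-1/2}\,T\,\psi_T^{-1/2}.$$
Also $\Sigma(V)\le N(V)^\ell\ll V^\ell$ almost surely. So by (3.1), the right side of (3.10) is almost surely $O(V^{\ell-1/2}T\psi_T^{1/2})$.

Finally, keep only the terms of $\Delta_0(E_M)$ in which $v$ lies in $E_M$, and expand the square. This gives
$$\Big|\Sigma(M)-\frac{2M}{\zeta(k)}P_{\ell-1}(M)+\frac{M^2}{\zeta(k)^2}P_{\ell-2}(M)\Big|\le\Delta_0^*\le X_T .$$
Insert this in (3.10) for $V/2<M\le V$, divide by $c_\ell M^\ell$, and use (3.2). This proves (3.4), and with it Theorem A. ∎

## 4. A Menshov-type example for characters

**Lemma 2.** *Let $p_1,\dots,p_m$ be distinct primes, each at least $8m$, and let $Q=p_1\cdots p_m$. There exist $L\le Q$, disjoint nonempty sets $U_1,\dots,U_L\subset(\mathbb Z/Q)^2$, and numbers $\omega_1,\dots,\omega_L\in\{\pm1,\pm i\}$ with the following properties.*

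1. *Each $U_a$ is invariant under multiplication by units of $\mathbb Z/Q$.*
2. *For at least $Q^2/4$ nonzero vectors $\nu\in(\mathbb Z/Q)^2$, the sums*
$$S_b(\nu)=\sum_{a<b}\omega_a\sum_{u\in U_a}e(-u\cdot\nu/Q)$$
*satisfy $\max_b|S_b(\nu)|\ge mQ/32$.*

Each individual $S_b$ has root mean square at most $Q$. The maximum therefore gains a factor of order $m$, which can be as large as $\log Q/\log\log Q$.

*Proof.* Put $q_j=\lfloor p_j/4\rfloor$ and $\mathcal A_j=\{0,\dots,4q_j-1\}$. Define $\phi_j(x)=i^{\lfloor x/q_j\rfloor}$ on $\mathcal A_j$, so that $\sum_{x\in\mathcal A_j}\phi_j(x)=0$. Our index set is $\mathcal A=\prod_j\mathcal A_j$, ordered lexicographically. For $a\in\mathcal A$, put
$$\omega_a=\prod_j\phi_j(a_j),\qquad U_a=\{u:\ u_1\not\equiv0,\ u_2\equiv a_ju_1 \pmod{p_j}\text{ for all }j\}.$$
These sets are disjoint and nonempty, and they satisfy property 1.

Fix $b\in\mathcal A$. Let $\nu$ be any of the $\prod_j(p_j-1)$ vectors satisfying
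$$\nu_2\not\equiv0,\qquad\nu_1\equiv-b_j\nu_2\pmod{p_j}\quad\text{for all }j .$$
Different $b$ give disjoint sets of $\nu$. For $u\in U_a$ we have $u\cdot\nu\equiv u_1\nu_2(a_j-b_j)\pmod {p_j}$. The Chinese remainder theorem therefore gives
$$\sum_{u\in U_a}e(-u\cdot\nu/Q)=\prod_j\big(p_j\mathbf 1_{a_j=b_j}-1\big).$$

Group the indices $a<b$ by the first coordinate $j$ in which $a$ and $b$ differ. The contribution of each group to $S_b(\nu)$ factors over the coordinates:

- a coordinate $s<j$ gives $(p_s-1)\phi_s(b_s)$;
- the coordinate $j$ gives $-\sum_{x<b_j}\phi_j(x)$;
- a coordinate $s>j$ gives $\sum_{x\in\mathcal A_s}\phi_s(x)(p_s\mathbf 1_{x=b_s}-1)=p_s\phi_s(b_s)$.

Hence
$$S_b(\nu)=Q\,\omega_b\sum_{j=1}^mz_j\prod_{s<j}\Big(1-\frac1{p_s}\Big),\qquad z_j=-\frac1{p_j}\sum_{x<b_j}\phi_j(x)\overline{\phi_j(b_j)} .$$
Each product here is at least $1/2$.

Let $r_j=\lfloor b_j/q_j\rfloor\in\{0,1,2,3\}$. Then $-p_jz_j=(b_j-r_jq_j)+q_j\sum_{t=1}^{r_j}i^{-t}$. So $\operatorname{Im}z_j=q_j/p_j\ge1/8$ if $r_j\in\{1,2\}$, and $\operatorname{Im}z_j=0$ otherwise.

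For uniformly random $b$, the $r_j$ are independent and uniform. Thus at least half of all $b$ have $r_j\in\{1,2\}$ for at least $m/2$ indices $j$. For these $b$ we get $|S_b(\nu)|\ge Q\cdot\frac m2\cdot\frac18\cdot\frac12$. The number of corresponding $\nu$ is at least
$$\frac12\prod_j(p_j-3)(p_j-1)\ge\frac{Q^2}2\Big(1-\sum_j\frac4{p_j}\Big)\ge\frac{Q^2}4 .\qquad∎$$

## 5. Proof of Theorem B

Put $C_T=[-2^T,2^T)^n$ and $\gamma=1/(4n+8)$. We place a copy of Lemma 2 in the shell $C_{T+1}\setminus C_T$. It produces a large discrepancy when the dual lattice meets a certain target set.

**Proposition 3.** *Let $T\ge T_0(n)$ be an integer, let $T^{-2}\le\delta\le T^{-1}$, and let $r>0$. There exist*

- *disjoint sets $F_1,\dots,F_L\subset C_{T+1}\setminus C_T$, each a nonempty finite union of half-open boxes, and numbers $\omega_a\in\{\pm1,\pm i\}$;*
- *a bounded Borel set $\Omega\subset\{\xi:|\xi|_\infty>r\}$ with $|\Omega|\gg\delta$;*
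- *an event $\mathcal B$ with $\mathbb P(\mathcal B)\ll T^{-1-\gamma}(\log T)^2$,*

*with the following property. If $\Lambda\notin\mathcal B$ and $\Omega$ contains a primitive vector of $\Lambda^*$, then*
$$\max_b\Big|\sum_{a<b}\omega_aD(\mathbf 1_{F_a})\Big|\gg\frac T{\log T}\Big(\frac{2^{nT}}\delta\Big)^{1/2}.\tag{5.1}$$
*All implied constants depend only on $n$.*

*Proof.* **Step 1: parameters.** Put
$$R=2^T,\qquad V=R^n,\qquad K=T^\gamma,\qquad m=\lfloor T/(4\log T)\rfloor .$$
By the prime number theorem, we can choose $m-1$ distinct primes in $(T,2T]$. Their product $Q'$ is at most $T^{2m}\le e^{T/2}$. Since $(V\delta)^{1/2}\ge2^{3T/2}/T$, we have $(V\delta)^{1/2}/Q'>2T$ for large $T$. Bertrand's postulate then supplies a prime $p_m>2T$ such that $Q=Q'p_m$ satisfies
$$(V\delta)^{1/2}\le Q\le2(V\delta)^{1/2}.\tag{5.2}$$
All $m$ prime factors of $Q$ exceed $T$, and $T\ge8m$. Take $U_a$ and $\omega_a$ from Lemma 2.

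For an interval $J\subset\{1,\dots,L\}$, define $S_J$ like $S_b$, but summing over $a\in J$. Below, a subscript $b$ always stands for the interval $\{a:a<b\}$.

**Step 2: the sets and a smooth approximation.** Let $s(t)=\sin(\pi t)/(\pi t)$, with $s(0)=1$. Let $\chi_a$ be the indicator of the union of the squares $Q^{-1}(u+[-\frac12,\frac12)^2)$ over all $u\in\mathbb Z^2$ that reduce into $U_a$. The function $\Phi_J=\sum_{a\in J}\omega_a\chi_a$ is $\mathbb Z^2$-periodic, with Fourier coefficients
$$\hat\Phi_J(\nu)=Q^{-2}S_J(\nu)\,s(\nu_1/Q)\,s(\nu_2/Q).$$

Let $\tilde\Phi_J$ be the part of its Fourier series with $|\nu|_\infty\le KQ$. For every real $t$ we have $\sum_{j\in\mathbb Z}s(t+j)^2=1$, and the terms with $|t+j|>K$ contribute $O(1/K)$. Since $S_J$ is periodic modulo $Q$, Parseval's identity on the torus gives
$$\|\Phi_J-\tilde\Phi_J\|_2^2\ll K^{-1}\|\Phi_J\|_2^2 .$$

Let $B=[R,2R)\times[-R/2,R/2)^{n-1}\subset C_{T+1}\setminus C_T$. Then
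$$\hat{\mathbf 1}_B(t/R)=V\,e(-\tfrac32t_1)\prod_{j=1}^ns(t_j).$$
Fix a smooth function $\beta:\mathbb R^n\to[0,1]$, supported in $(-1,1)^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. Define a Schwartz function $W$ by $\hat W(\eta)=\hat{\mathbf 1}_B(\eta)\beta(R\eta/K)$. By Plancherel, $\|W\|_2^2\le V$ and $\|\mathbf 1_B-W\|_2^2\ll V/K$.

Write $x'=(x_1,x_2)$. For a positive integer $\lambda$, put
$$F_a=\{x\in B:\chi_a(\lambda x')=1\},$$
$$h_J(x)=\mathbf 1_B(x)\Phi_J(\lambda x')=\sum_{a\in J}\omega_a\mathbf 1_{F_a}(x),\qquad g_J(x)=W(x)\tilde\Phi_J(\lambda x').$$
Then
$$h_J-g_J=\mathbf 1_B\cdot(\Phi_J-\tilde\Phi_J)(\lambda x')+(\mathbf 1_B-W)\cdot\tilde\Phi_J(\lambda x').$$
The first term has squared norm $V\|\Phi_J-\tilde\Phi_J\|_2^2$, because $B$ is a union of unit cubes. By the Riemann–Lebesgue lemma, the squared norm of the second term tends to $\|\mathbf 1_B-W\|_2^2\,\|\tilde\Phi_J\|_2^2$ as $\lambda\to\infty$. There are finitely many $J$, so we may fix $\lambda>r+1$ such that
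$$\|h_J-g_J\|_2^2\ll VK^{-1}\|\Phi_J\|_2^2\quad\text{for all }J .$$

Over disjoint intervals, $\sum_J\|\Phi_J\|_2^2\le1$. Also $\log L\ll T$. So (2.4) and Lemma 1 give
$$\mathbb E\max_b|D(h_b-g_b)|^2\ll T^2V/K.\tag{5.3}$$

**Step 3: the exceptional event.** Put $\kappa=(2/\pi)^{n+2}/576$. Let $\mathcal B_1$ be the event that $\max_b|D(h_b-g_b)|>\kappa mV/Q$. By (5.2) and (5.3),
$$\mathbb P(\mathcal B_1)\ll\frac{T^2\delta}{m^2K}\ll T^{-1-\gamma}(\log T)^2 .$$

Embed $\mathbb Z^2$ in $\mathbb R^n$ by the first two coordinates. Then
$$\hat g_b(\xi)=\sum_{|\nu|_\infty\le KQ}\hat\Phi_b(\nu)\,\hat W(\xi-\lambda\nu).\tag{5.4}$$
This function vanishes outside the disjoint union
$$\Omega^+=\bigcup_{|\nu|_\infty\le KQ}\big(\lambda\nu+(-K/R,K/R)^n\big),$$
whose volume satisfies $|\Omega^+|\ll K^{n+2}Q^2/V\ll T^{-3/4}$.

Let $\mathcal B_2$ be the event that $\Omega^+$ contains two independent vectors of $\Lambda^*$. By (2.3), $\mathbb P(\mathcal B_2)\le|\Omega^+|^2\ll T^{-3/2}$. Put $\mathcal B=\mathcal B_1\cup\mathcal B_2$.

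**Step 4: the target.** Let $\mathcal G$ be the set of nonzero $\nu\in\mathbb Z^2$ with $|\nu|_\infty<Q/2$ and $\max_b|S_b(\nu)|\ge mQ/32$. Since $Q$ is odd, Lemma 2 gives $\#\mathcal G\ge Q^2/4$. Define
$$\Omega=\Big\{\lambda\nu+t/R:\ \nu\in\mathcal G,\ t\in[0,\tfrac1{30}]\times[\tfrac13,\tfrac12]^{n-1}\Big\}\subset\Omega^+ .$$
Then $|\Omega|\gg Q^2/V\ge\delta$, and $|\xi|_\infty>r$ on $\Omega$.

**Step 5: the main term.** Suppose that $\Lambda\notin\mathcal B$ and that $\xi=\lambda\nu+t/R\in\Omega$ is a primitive vector of $\Lambda^*$. Choose $b$ with $|S_b(\nu)|\ge mQ/32$.

Since $\Lambda\notin\mathcal B_2$, every nonzero point of $\Lambda^*\cap\Omega^+$ is an integer multiple $k\xi$. Its third coordinate is $kt_3/R$, which forces $0<|k|<3K$.

For such $k$ and large $T$, both $|kt/R|_\infty$ and $K/R$ are less than $1/4$. So only the term of (5.4) indexed by $k\nu$ can contribute to $\hat g_b(k\xi)$. Moreover $|k|<T$, so $k$ is a unit modulo $Q$, and property 1 of Lemma 2 gives $S_b(k\nu)=S_b(\nu)$. Therefore
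$$\sum_{\eta\in\Lambda^*\setminus\{0\}}\hat g_b(\eta)=\frac{V\,S_b(\nu)}{Q^2}\sum_{0<|k|<3K}\theta_k\,e(-\tfrac32kt_1)\,\Pi_k,\tag{5.5}$$
where
$$\theta_k=\mathbf 1_{|k\nu|_\infty\le KQ}\;\beta(kt/K),\qquad \Pi_k=s(k\nu_1/Q)\,s(k\nu_2/Q)\prod_{j=1}^ns(kt_j).$$
Here $0\le\theta_k\le1$, $\theta_{\pm1}=1$, and $\Pi_{-1}=\Pi_1\ge(2/\pi)^{n+2}$.

For nonzero integers $k$ we always have $|s(ky)|\le|s(y)|$. For $y\in[\frac13,\frac12]$ we have the stronger bound
$$|s(ky)|\le\frac{s(y)}{|k|\sin\pi y}\le\frac{2\,s(y)}{\sqrt3\,|k|}.$$
Using the stronger bound for $t_2$ and $t_3$ gives $|\Pi_k|\le4\Pi_1/(3k^2)$. Hence the sum over $k$ in (5.5) has modulus at least
$$2\Pi_1\Big(\cos(3\pi t_1)-\frac43\Big(\frac{\pi^2}6-1\Big)\Big)\ge2\Pi_1(0.95-0.86)\ge\frac{\Pi_1}6 .$$
So (5.5) has modulus at least $3\kappa mV/Q$.

Poisson summation gives
$$D(g_b)=\sum_{\eta\in\Lambda^*\setminus\{0\}}\hat g_b(\eta)-g_b(0).$$
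The terms of (5.4) have disjoint supports, so $\|\hat g_b\|_2^2\le V$. Thus, for large $T$,
$$|g_b(0)|\le|\Omega^+|^{1/2}\|\hat g_b\|_2\le V^{1/2}\le\kappa mV/Q .$$
Since $\Lambda\notin\mathcal B_1$, we conclude that $|D(h_b)|\ge\kappa mV/Q$. By (5.2), this is (5.1). ∎

### Construction of the chain

Assume that $\int_1^\infty dt/\psi(t)=\infty$, and put $\alpha_T=\min\{1/T,\,1/\psi(2nT)\}$. This sequence is nonincreasing, and its sum diverges. Indeed, convergence would force $T\alpha_T\to0$. Then $\alpha_T=1/\psi(2nT)$ for large $T$, which contradicts the assumption on $\psi$.

Put $\delta_T=\alpha_T/(1+\alpha_1+\dots+\alpha_T)$. By the Abel–Dini theorem, $\sum_T\delta_T=\infty$. Let $\mathcal T=\{T\ge T_0:\delta_T\ge T^{-2}\}$. Then
$$\sum_{T\in\mathcal T}\delta_T=\infty,\qquad\delta_T\le1/T,\qquad\delta_T\,\psi(2nT)\to0.\tag{5.6}$$

Apply Proposition 3 successively to each $T\in\mathcal T$, with $\delta=\delta_T$. Choose $r$ each time so that the targets $\Omega_T$ are pairwise disjoint. Write $\mathcal B_T$ for the exceptional events.

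Now list pieces that partition $\mathbb R^n$. Begin with $C_{T_0}$, and then go through the shells $C_{T+1}\setminus C_T$ in increasing order. If $T\notin\mathcal T$, the shell is a single piece. If $T\in\mathcal T$, first list the sets $F_a$ with $\omega_a=1$, in increasing order of $a$. Do the same for $\omega_a=i$, $-1$ and $-i$ in turn, and finish with the rest of the shell.

Let the chain pass through all initial unions of this list. Between consecutive initial unions, add the next piece gradually by intersecting it with half-spaces $\{x_1<\sigma\}$. Each $E_M$ is then a finite union of boxes, and
$$C_T\subset E_M\subset C_{T+1}\quad\text{for}\quad 2^{n(T+1)}\le M\le2^{n(T+2)},\quad T\ge T_0.\tag{5.7}$$
This gives the geometric assertions of Theorem B.

### Conclusion

The set $\bigcup_{T\in\mathcal T}\Omega_T$ has infinite volume. Apply the case $P_1$ of Theorem A to its intersections with balls. It follows that this set almost surely contains infinitely many primitive vectors of $\Lambda^*$. Each $\Omega_T$ is bounded, so infinitely many of the $\Omega_T$ contain such a vector.

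Also $\sum_T\mathbb P(\mathcal B_T)<\infty$, so almost surely only finitely many $\mathcal B_T$ occur. Thus, almost surely, (5.1) holds for infinitely many $T\in\mathcal T$.

Fix such a $T$, and an index $b$ attaining the maximum in (5.1). For each fourth root of unity $\omega$, the set $\bigcup\{F_a:a<b,\ \omega_a=\omega\}$ is the difference of two members of the chain with volumes in the range (5.7). Since $D(\mathbf 1_{E_M})=N(M)-M$, one of these at most eight volumes $M$ satisfies
$$|N(M)-M|\gg\frac T{\log T}\Big(\frac{2^{nT}}{\delta_T}\Big)^{1/2}.$$
Here $M\asymp2^{nT}$ and $\log M\le2nT$. Consequently
$$\frac{\log\log M}{\Theta_\psi(M)}\Big|\frac{N(M)}M-1\Big|\gg\big(\delta_T\,\psi(2nT)\big)^{-1/2}.$$
The right side tends to infinity by (5.6). This proves Theorem B for $\ell=1$.

By Theorem A, $N(M)/M\to1$ almost surely. Hence
$$A_\ell(M)/M^\ell-1=(\ell+o(1))\,\big(N(M)/M-1\big),$$
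which gives the result for every $A_\ell$. Finally, for $\ell\le n$, (1.1) gives
$$\frac{A_\ell(M)-I_\ell(M)}{M^\ell}=O\big(M^{-1}(\log M)^3\big)=o\Big(\frac{\Theta_\psi(M)}{\log\log M}\Big).$$
This gives the result for $I_\ell$. ∎
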